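\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=0.9in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}{Definition}
\newtheorem*{example}{Example}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Motives of Projective Pseudo-homogeneous Varieties over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

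\begin{abstract}
Let $G$ be a semi-simple group over a field $k$ of characteristic $p>0$. Let $\tX$ be a projective $G$-homogeneous variety with possibly non-reduced stabilizers, and let $X$ be the flag variety covering it. Srinivasan proved that $X$ and $\tX$ have isomorphic Chow motives with finite coefficients if $k$ is perfect, $p>3$ and $G$ is of inner type. We give a necessary and sufficient condition for this isomorphism, in terms of Tits indices, for all $k$, $p$ and $G$. It always holds over perfect fields and can fail over imperfect ones. In every case the integral motive of $\tX$ is a summand of the motive of a flag variety, and so satisfies Rost nilpotence. For orthogonal and symplectic groups in odd characteristic we obtain the isomorphism with integer coefficients.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be any field of characteristic $p>0$, with algebraic closure $K$, and let $G$ be any semi-simple group over $k$. Following Srinivasan \cite{Sr}, we call a $G$-variety $\tX$ \emph{projective pseudo-homogeneous} if $\tX_K\simeq G_K/\tP$, where $\tP$ is a subgroup scheme containing a Borel subgroup $B$. If $\tP$ is smooth, we speak of a \emph{flag variety}. The group $P=\tP_{\rm red}$ defines the \emph{corresponding} flag variety $X$ over $k$. It comes with an equivariant, finite, flat, purely inseparable morphism $\theta:X\to\tX$.

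Let $\Delta$ be the Dynkin diagram of $G$. Flag varieties are indexed by the Galois-stable subsets of $\Delta$, with $X_\emptyset=\Spec k$ and $X_\Delta$ the variety of Borel subgroups. Write $X=X_\tau$.

\begin{defn}
We attach three more Galois-stable subsets of $\Delta$ to $\tX$.
\begin{itemize}
\item $\sigma\subseteq\tau$ is the type of the smallest smooth parabolic subgroup containing $\tP$.
\item $\delta$ is the union of the connected components of $\Delta\setminus\sigma$ that meet $\tau$.
\item $\epsilon$ is empty if $p\neq2$. If $p=2$, it consists of the roots $\alpha$ such that $\alpha$ is the long simple root of a component of $\delta$ of type $C_n$ with $n\geq3$ odd, and $\tP$ meets the root subgroup $U_{-\alpha}$ trivially.
\end{itemize}
\end{defn}

\begin{example}
If $p>3$, then $\tP=\bigcap_{\alpha\in\tau}G_{(n_\alpha)}P^\alpha$. Here $G_{(n)}$ is the $n$th Frobenius kernel and $P^\alpha\supseteq B$ is the maximal smooth parabolic of type $\{\alpha\}$. In this case $\sigma=\{\alpha\in\tau: n_\alpha=0\}$.
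\end{example}

Theorem 1.5 of \cite{Sr} says that $X$ and $\tX$ have isomorphic motives with finite coefficients, provided that $k$ is perfect, $p>3$ and $G$ is of inner type. In this paper we drop all three hypotheses and determine exactly when the conclusion holds. The main difficulty is that over an imperfect field $\tX$ may have a rational point while $G$ is anisotropic.

\subsection{Notations}
We write $k_s\subseteq K$ for the separable closure, $V^{(p^n)}$ for the $n$th Frobenius twist of a variety $V$, and $R_{L/k}$ for Weil restriction. There is no loss in taking $G$ simply connected, and we do so. Its centre acts trivially on $\tX$. Simple roots $\alpha_i$ and fundamental weights $\varpi_i$ are numbered as in Bourbaki.

For a commutative ring $\Lambda$, $Chow(k,\Lambda)$ is the category of Chow motives of \cite{EKM}. The motive of $V$ is $\M(V)$, and its Tate shifts are $\M(V)\{i\}$.

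A variety is \emph{$p$-isotropic} if it has a closed point of degree prime to $p$. A field is \emph{$p$-special} if all its finite extensions have $p$-power degree. Every field has a \emph{$p$-special closure}, which is a union of extensions of degree prime to $p$. Let $V,V'$ be smooth, projective and geometrically connected. By specialization of zero-cycles, $V'$ is $p$-isotropic over $k(V)$ if and only if $V(E)\neq\emptyset$ implies $V'(E)\neq\emptyset$ for all $p$-special $E\supseteq k$.

\subsection{Statements of Main Results}

\begin{thm}\label{thm:summand}
There is a flag variety $\widehat X$, for a semi-simple $k$-group $\widehat G$, such that $\M(\tX)$ is a direct summand of $\M(\widehat X)$ in $Chow(k,\Z)$. If $G$ is of inner type, so is $\widehat G$. Consequently $\M(\tX)$ satisfies Rost nilpotence for every $\Lambda$, and the Krull--Schmidt principle for every finite $\Lambda$.
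\end{thm}
\begin{proof} See \S\ref{sec:rost}. \end{proof}

Both composites of the graph of $\theta$ with its transpose $\theta^t$ equal $\deg\theta$, which is a power of $p$. So $\M(X)\simeq\M(\tX)$ whenever $p$ is invertible in $\Lambda$. Our main theorem concerns the other coefficient rings.

\begin{thm}\label{thm:main}
For arbitrary $k$, $p$, $G$ and $\tX$, the following are equivalent.
\begin{enumerate}
\item $\M(X)\simeq\M(\tX)$ in $Chow(k,\Lambda)$ for some $\Lambda$ in which $p$ is not invertible.
\item $\M(X)\simeq\M(\tX)$ in $Chow(k,\Lambda)$ for every semilocal $\Lambda$, in particular for every finite $\Lambda$.
\item $\M(X)^{\oplus n}\simeq\M(\tX)^{\oplus n}$ in $Chow(k,\Z)$ for some $n\geq1$.
\item $X_\delta$ is $p$-isotropic over $k(\tX)$.
\item $X_\delta$ is $p$-isotropic over $k(X_{\sigma\cup\epsilon})$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (2) implies (1). In \S\ref{sec:nec} we show that each of (1) and (3) implies (4). In \S\ref{sec:suf} we show that (4) implies (2) and (3). The equivalence of (4) and (5) is proved in \S\ref{sec:tits}.
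\end{proof}

\begin{cor}\label{cor:fields}
The conditions of Theorem \ref{thm:main} hold for all $G$ and $\tX$ over $k$ if and only if $\Br(L)$ has no $p$-torsion for every finite separable $L/k$. In particular they hold over every perfect field, for groups of inner or outer type, in every characteristic.
\end{cor}
\begin{proof}
If there is no such torsion, the finite separable extensions of a $p$-special closure of $k$ have trivial Brauer group. By Fact \ref{fact:tits}(c), $X_\Delta$ is then $p$-isotropic, so (5) holds. This applies to perfect fields, whose Brauer groups have no $p$-torsion.

Conversely, let $A$ be a central simple $L$-algebra of exponent $p$. Take $G=R_{L/k}SL_1(A)$ and $\tX=X_\Delta^{(p)}$. Then $\sigma=\epsilon=\emptyset$ and $\delta=\Delta$. Condition (5) fails, since no extension of degree prime to $p$ splits $A$.
\end{proof}

\begin{example}
Let $A$ be a division algebra of degree $p^2$, and let $G=SL_1(A)$. For $\tP=P^{\alpha_1}\cap G_{(1)}P^{\alpha_p}$, the field $k(X_\sigma)$ splits $A$, so the motives are isomorphic modulo $p$. For $\tP=G_{(1)}P^{\alpha_1}\cap P^{\alpha_p}$ the variety $X$ is the same. But now $\alpha_1\in\delta$ and $A$ has index $p$ over $k(X_\sigma)$, so the motives are not isomorphic modulo $p$.

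The set $\epsilon$ cannot be omitted from (5). Let $p=2$, let $G$ be non-split of type $C_3$, and let $\tP=NP^{\alpha_3}$ with $N$ as in Fact \ref{fact:class}. Then $\sigma=\emptyset$, and $X_\delta=X_\Delta$ is not $2$-isotropic. Yet (5) holds, because $\epsilon=\{\alpha_3\}$ and $k(X_\epsilon)$ splits $G$.
\end{example}

One cannot always take $n=1$ in (3), by \cite[Remark 1.7]{Sr}. The next two results address this.

\begin{thm}\label{thm:classical}
Let $k$ be arbitrary and $G$ absolutely simple. Then $\M(X)\simeq\M(\tX)$ in $Chow(k,\Z)$ for every $\tX$ in each of the following cases:
\begin{enumerate}[(a)]
\item $p$ is odd and $G$ has type $B_n$, $C_n$ or $D_n$, trialitarian $D_4$ excluded;
\item $G=SL_1(A)$ and $p\equiv\pm1$ modulo the exponent of $A$.
\end{enumerate}
For $G=SL_1(A)$ the congruence in (b) is also necessary.
\end{thm}
\begin{proof} See \S\ref{sec:classical}. \end{proof}

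\begin{thm}\label{thm:det}
Let $k$ be perfect and $G$ of inner type. Let $m$ be the gcd of the degrees of the finite extensions splitting $G$. Let $p^{e_i}$ be the index of $\theta_*\CH_i(X_K)$ in $\CH_i(\tX_K)$. Then $\M(X)\simeq\M(\tX)$ in $Chow(k,\Z)$ if and only if some endomorphism $u$ of $\M(X)$ satisfies
\[\det\big(u\mid \CH_i(X_K)\big)\equiv\pm p^{e_i}\pmod m\quad\text{for every } i.\]
This holds if $p\equiv\pm1\pmod m$, and hence always in types $G_2$ and $F_4$.
\end{thm}
\begin{proof} See \S\ref{sec:det}. \end{proof}

\begin{remark}
Theorem \ref{thm:main} settles the comparison for finite coefficients. For $\Lambda=\Z$ our answer is partial: we have no criterion as explicit as (5) for general groups of unitary, trialitarian or $E$ type.
\end{remark}

\subsection{Outline}
Known results are collected in \S\ref{sec:prelim}. In \S\ref{sec:fix} we study fixed loci and the fibres of $\tX\to X_\sigma$. Theorem \ref{thm:summand} is proved in \S\ref{sec:rost}, Theorem \ref{thm:main} in \S\S\ref{sec:nec}--\ref{sec:tits}, and the integral statements in \S\ref{sec:int}.

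\section{Preliminaries}\label{sec:prelim}
Over $K$, the subgroups $\tP$ were classified by Wenzel \cite{We} and Haboush--Lauritzen \cite{HL} for $p>3$, and by Maccan \cite{Ma1,Ma2} for $p=2,3$. Brion, Maccan and Srimathy \cite{BMS} recently developed the structure theory over arbitrary fields, under the name \emph{twisted parabolic varieties}. They treat descent and embeddings into products of flag varieties. They also exhibit pathologies over imperfect fields that come from division algebras and from quadratic forms of odd dimension.

On the motivic side, De Clercq and Qu\'eguiner-Mathieu \cite{DQ} classify sums of shifted upper motives by their Tate traces over all field extensions. Their criterion covers some pseudo-homogeneous varieties, but does not extend as it stands to outer type \cite{DKQ}. We borrow their invariant in \S\ref{sec:nec}. To our knowledge, \cite{Sr} is the only earlier comparison of $\M(X)$ with $\M(\tX)$.

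\subsection{Parabolic Subgroup Schemes}

\begin{fact}[{\cite[\S1 and Proposition 2.13]{Ma2}, \cite[\S2.6]{Ma1}}]\label{fact:class}
Over $K$, the group $\tP$ is the product of its intersections with the simple factors of $G$. Suppose that $G$ is simple. If $\Delta$ has an edge of multiplicity $p$, let $N$ be the kernel of the very special isogeny. Its Lie algebra contains the short root spaces, and $G/N$ is simply connected of the dual type. Otherwise let $N=G_{(1)}$.
\begin{enumerate}[(a)]
\item $\tP=\bigcap_{\alpha\in\tau}Q^\alpha$, where $Q^\alpha=\langle\tP,P^\alpha\rangle$ has reduced part $P^\alpha$.
\item Each $Q^\alpha$ equals $P^\alpha$ or contains $N$, with two exceptions $P_{\mathfrak h}$ and $P_{\mathfrak l}$. These occur for $p=2$, type $G_2$ and $\alpha=\alpha_1$, and they lie in $G_{(1)}P^{\alpha_1}$.
\item Let $V_6$ be the $6$-dimensional symplectic representation of $G_2$ in characteristic $2$. Then $G/P_{\mathfrak h}=\PP(V_6)$, and $G/P_{\mathfrak l}$ is a $G$-stable hyperplane section of the Lagrangian Grassmannian $LG(V_6)$.
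\end{enumerate}
\end{fact}

Choose a maximal torus $T$ and a Borel subgroup $B\supseteq T$ over $k_s$. The scheme of $T$-fixed points in $\tX_{k_s}$ is smooth and finite, so the unique $B$-fixed point is defined over $k_s$. Equivariant morphisms between pseudo-homogeneous varieties preserve this point, so they are unique when they exist. By Galois descent, every quotient canonically attached to $\tP$ is therefore defined over $k$, along with its equivariant maps (compare \cite{BMS}). This gives
\[X\xrightarrow{\ \theta\ }\tX\longrightarrow Y:=X_\sigma .\]
It also shows that $\tX=\prod R_{L_j/k}\tX_j$ if $G=\prod R_{L_j/k}G_j$ with the $G_j$ absolutely simple. The subgroup $N$ is defined over $k$, and (c) holds over $k$ by twisting.

Call $\tX$ \emph{exotic} if $\tP$ is $Q$ or $Q\cap G_{(n)}P^{\alpha_2}$, with $Q\in\{P_{\mathfrak h},P_{\mathfrak l}\}$ and $n\geq1$. Since $\sigma=\{\alpha\in\tau:Q^\alpha=P^\alpha\}$, Fact \ref{fact:class} gives, for $G$ absolutely simple:
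\begin{equation}\label{eq:dich}
\text{if $\sigma=\emptyset$, then $N$ acts trivially on $\tX$ or $\tX$ is exotic.}
\end{equation}

We count the roots of $B_1$ as short.

\begin{fact}[{\cite{Ti}; for (c), \cite{St} and \cite[8.6]{BS}}]\label{fact:tits}\
\begin{enumerate}[(a)]
\item The Tits index of a Levi subgroup of a parabolic of type $\sigma$ is obtained from that of $G$ by deleting $\sigma$.
\item Let $G$ be absolutely simple, isotropic and not split. Then $G$ is not of type $G_2$. In types $B_n$ and $F_4$, the anisotropic kernel has type $B_m$ with $m\geq1$, and its short roots are short in $G$. In type $C_n$, the circled vertices are $d,2d,\dots,rd$, where $r\geq1$ and $d\geq2$ is a power of $2$.
\item If $\Br(L)=0$ for all finite separable $L/k$, then $G$ is quasi-split.
\end{enumerate}
\end{fact}

Part (c) applies to perfect $p$-special fields. Hence a semi-simple group over a $p$-special field $E$ becomes quasi-split over $E^{1/p^n}$ for large $n$. Note also that $V^{(p)}(E)=V(E^{1/p})$.

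\begin{lem}\label{lem:conic}
Let $\tX$ be exotic with $\tP=Q\cap G_{(n)}P^{\alpha_2}$, and let $\tX_1$ be the $k$-form of $G/Q$. Then $\tX\to\tX_1$ is smooth, and its fibre over any point $x$ is $\PP^1_{k(x)}$.
\end{lem}
\begin{proof}
Since $Q\subseteq G_{(n)}P^{\alpha_1}$, we have $\tP=Q\cap G_{(n)}B$. So $\tX$ embeds in the pull-back to $\tX_1$ of the conic bundle $X_\Delta^{(p^n)}\to X_{\{\alpha_1\}}^{(p^n)}$. Both varieties are smooth and connected of dimension $6$, so they coincide. The conics are split because an isotropic group of type $G_2$ is split.
\end{proof}

\begin{lem}\label{lem:points}
We have $\tX(k)\neq\emptyset$ in each of the following cases:
\begin{enumerate}[(a)]
\item $G$ is quasi-split;
\item $p=2$, $G$ has type $B_m$ with $m\geq1$, and $\mathrm{Lie}\,\tP$ contains the short root spaces;
\item $p=2$, $k$ is $2$-special, $G$ has type $F_4$, and $N$ acts trivially;
\item $\tX$ is exotic.
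\end{enumerate}
\end{lem}
\begin{proof}
(a) The point fixed by a Borel $k$-subgroup is Galois-invariant.

(b) The adjoint group is $SO(V,q)$ with $\dim V=2m+1$. The kernel of the isogeny $SO(V,q)\to Sp(V/V^\perp)$ has height one, and its Lie algebra is the sum of the short root spaces. So this kernel acts trivially. Now apply (a) to the split group $Sp(V/V^\perp)$.

(c) The Galois group acts on the roots of a maximal $k$-torus through a $2$-group, so it fixes one of the three subsystems of type $B_4$. This gives a $k$-subgroup of type $B_4$. By (b), the Borel variety of its image in $G/N$ has a rational point. That image is therefore split of rank $4$. Hence $G/N$ is split, and (a) applies.

(d) This is clear for $\PP(V_6)$. The variety $LG(V_6)$ contains a line $\PP^1_k$, which meets the hyperplane section in at least one rational point. Lemma \ref{lem:conic} covers the remaining cases.
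\end{proof}

\subsection{Motives}
Flag varieties satisfy \emph{Rost nilpotence}: an endomorphism of the motive that vanishes over a field extension is nilpotent. See \cite[Theorem 8.2]{CGM} and \cite[Theorem 5.1]{Br}; the proofs apply to any $\Lambda$. For finite $\Lambda$, summands of their motives satisfy the Krull--Schmidt principle \cite[Corollary 2.6]{Ka3}.

For $L/k$ finite separable, $R_{L/k}$ extends to a functor on integral Chow motives \cite{Ka2}. Like any functor, it preserves isomorphisms and retracts.

The next lemma is a form of the nilpotence argument of Rost and of Vishik--Zainoulline \cite{VZ}.

\begin{lem}\label{lem:generic}
Let $V\to S$ and $V'\to S$ be smooth projective morphisms, with $S$ smooth, projective and connected, and with generic point $\eta$. If $\M(V_\eta)$ is isomorphic to $\M(V'_\eta)$, or to a summand of it, then the same holds for $\M(V)$ and $\M(V')$.
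\end{lem}
\begin{proof}
Consider relative correspondences, that is, cycle classes on $V\times_SV'$. Restriction to $\eta$ is surjective. Both this restriction and push-forward to $V\times V'$ respect composition and identities. So it suffices to show that a class $f$ on $V\times_SV$ with $f_\eta=0$ is nilpotent.

As $S$ is regular, specialization gives $f_s=0$ for all $s\in S$. Let $C\subseteq S$ be closed and integral. Composition with $f$ acts on the Chow group of $(V\times_SV)|_C$, and it acts by zero on the generic fibre over $C$. By localization, it sends a class supported over $C$ to a class supported over a proper closed subset of $C$. Hence $f^{\dim S+1}=0$.
\end{proof}

\section{Fixed Loci and Fibres}\label{sec:fix}
Let $\lambda$ be a cocharacter of $G$ over $k$. It defines a parabolic $P(\lambda)$ with unipotent radical $U(\lambda)$. Let $J$ be the derived group of the centralizer of $\lambda$. Parts (a) and (b) below follow \cite[\S3]{Sr}.

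\begin{lem}\label{lem:fix}\
\begin{enumerate}[(a)]
\item $\theta$ matches the connected components $Z$ of $X^\lambda$ with the connected components $\tZ$ of $\tX^\lambda$. If $Z$ is geometrically connected, then $\tZ$ is pseudo-homogeneous for $J$, with corresponding flag variety $Z$.
\item $\M(X)$ is a direct sum of shifts of the $\M(Z)$, one for each $Z$. The same holds for $\M(\tX)$ and the $\M(\tZ)$.
\item $\tX$ has a unique closed $P(\lambda)$-orbit. It is a geometrically connected component of $\tX^\lambda$, and its motive is a summand of $\M(\tX)$ without shift.
\end{enumerate}
\end{lem}
\begin{proof}
The fixed loci are smooth. The motive is the sum of the motives of their components, each shifted by the number of positive tangent weights \cite[\S3]{Br}. This gives (b). The geometric components of $X^\lambda$ are flag varieties for $J$ \cite[Theorem 7.1]{Br}. As $\theta$ is finite and bijective on geometric points, (a) follows.

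For (c), choose $T\subseteq B\subseteq P(\lambda)$ over $k_s$ with $\lambda$ in $T$. Every closed orbit contains the $B$-fixed point $o$. Since $U(\lambda)\subseteq B$, the orbit $P(\lambda)o=Jo$ is a component of the fixed locus. It is thus the unique closed orbit, and it is defined over $k$. The dense subset $U(-\lambda)Jo$ flows to $Jo$ under $\lambda(t)$ as $t\to\infty$. Hence there is no positive tangent weight at $o$.
\end{proof}

The maps $X\to Y$ and $\tX\to Y$ are flat by homogeneity. Their geometric fibres are quotients of a smooth group, so both maps are smooth.

\begin{lem}\label{lem:fibre}
Let $E\supseteq k$ and $y\in Y(E)$, and let $F$ and $\tF$ be the fibres of $X$ and $\tX$ over $y$. There is a group $H=\prod_jR_{L_j/E}H_j$ with Dynkin diagram $\delta$, where the $H_j$ are absolutely simple, such that:
\begin{enumerate}[(a)]
\item $\tF=\prod R_{L_j/E}\tF_j$ and $F=\prod R_{L_j/E}F_j$. Each $\tF_j$ is pseudo-homogeneous for $H_j$, has positive dimension, and has empty set $\sigma$. Its corresponding flag variety is $F_j$.
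\item For $E'\supseteq E$, the group $H_{E'}$ is quasi-split if and only if $X_\delta(E')\neq\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
Write the stabilizer of $y$ as $P(\lambda)$. The fibres are its closed orbits. The factors of $J$ that act non-trivially on them are those whose diagrams meet $\tau$. Let $H$ be their product. Geometrically $U(\lambda)T\subseteq\tP\subseteq P(\lambda)$. By the minimality of $P(\lambda)$, the group $\tP\cap J$ lies in no proper smooth parabolic of $J$. This gives (a), and (b) is Fact \ref{fact:tits}(a).
\end{proof}

\section{Rost Nilpotence}\label{sec:rost}

\begin{lem}\label{lem:exotic}
If $\tX$ is exotic, its integral motive is a summand of the motive of a flag variety for a group of inner type.
\end{lem}
\begin{proof}
In the situation of Lemma \ref{lem:conic}, Lemma \ref{lem:generic} gives $\M(\tX)\simeq\M(\tX_1\times\PP^1)$. So we need only treat the hyperplane section $\tX\subset LG(V_6)$.

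Let $I$ be the $7$-dimensional variety of isotropic planes in $V_6$. Put
\[\Pi=\{(U,L)\in I\times\tX: U\subset L\}.\]
This is a projective bundle over $\tX$. So $\Pi$ is smooth of Picard rank two, and $\M(\tX)$ is a summand of $\M(\Pi)$.

The Lagrangians containing $U$ form a line in $LG(V_6)$. So, locally over $I$, the variety $\Pi$ is given in $I\times\PP^1$ by an equation $ax+by=0$. Smoothness of $\Pi$ forces $da$ and $db$ to be independent along $Z=\{a=b=0\}$. Thus $Z$ is smooth of pure dimension $5$, and $\Pi$ is the blow-up of $I$ along $Z$. Comparing Picard ranks shows that $Z\neq\emptyset$. We get
\[\M(\Pi)\simeq\M(I)\oplus\M(Z)\{1\}.\]

The weights of $V_6$ are the six short roots, which simple reflections link in a chain. So there is only one $B$-stable plane, and its two weights add up to $\varpi_2$. Hence $I$ has a single closed $G$-orbit. It has dimension $5$, and the reduced stabilizer is $P^{\alpha_2}$. This orbit must be $Z$. By Fact \ref{fact:class}(b), $Z$ is a flag variety for some Frobenius twist $G'$ of $G$.

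The other flag variety of $G'$ of dimension $5$ is a quadric $\mathcal Q$. The Borel variety of $G'$ maps to both with generic fibre $\PP^1$. Lemma \ref{lem:generic} gives $\M(Z\times\PP^1)\simeq\M(\mathcal Q\times\PP^1)$. Adding a hyperbolic plane to the form of $\mathcal Q$ yields a quadric $\mathcal Q'$ with $\M(\mathcal Q')=\Z\oplus\M(\mathcal Q)\{1\}\oplus\Z\{7\}$. Since $I$ has a rational point, $\M(\Pi)$ is a summand of $\M(\mathcal Q'\times\PP^1\times I)$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:summand}.}
Using products and Weil restrictions, we may assume that $G$ is absolutely simple. We induct on $|\tau|$, the case $\tau=\emptyset$ being trivial. If $N$ acts trivially, replace $G$ by $G/N$. This lowers $\deg\theta$, so after finitely many steps $N$ acts non-trivially. By \eqref{eq:dich} and Lemma \ref{lem:exotic}, we may then assume $\sigma\neq\emptyset$.

Let $\tX'$ be the $k$-form of $G/\bigcap_{\alpha\in\tau\setminus\sigma}Q^\alpha$. By Fact \ref{fact:class}(a), the map $\tX\to Y\times\tX'$ is a closed embedding. It identifies the generic fibre of $\tX\to Y$ with the closed orbit in $\tX'_{k(Y)}$ of the stabilizer of the generic point of $Y$. By Lemmas \ref{lem:fix}(c) and \ref{lem:generic}, $\M(\tX)$ is a summand of $\M(Y\times\tX')$. The induction hypothesis applies to $\tX'$.

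All the groups used are of inner type if $G$ is. Rost nilpotence and the Krull--Schmidt principle pass to summands. \qed

\begin{cor}\label{cor:iso}
Let $V,V'$ be projective pseudo-homogeneous. If $f:\M(V)\to\M(V')$ and $g:\M(V')\to\M(V)$ become isomorphisms over $K$, then they are isomorphisms in $Chow(k,\Lambda)$.
\end{cor}
\begin{proof}
Over $K$ both motives are sums of Tate motives, by Lemma \ref{lem:fix}(b). By Cayley--Hamilton there is $h\in\Lambda[t]$ such that $gf\,h(gf)-1$ vanishes over $K$. This element is nilpotent, so $gf$ is invertible. The same applies to $fg$.
\end{proof}

\section{Necessity of the Criterion}\label{sec:nec}
For $V$ smooth and projective over a field $E$, let $\rho(V)$ be the rank of the form $(a,b)\mapsto\deg(ab)$ on $\CH(V)\otimes\F_p$. For any field $\F$ of characteristic $p$, this is the sum of the ranks of the composition pairings
\[\Hom(\F\{i\},\M(V))\times\Hom(\M(V),\F\{i\})\to\F .\]
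So $\rho$ is an additive, shift-invariant function of the motive. For our varieties it is finite; it is the rank of the Tate trace of \cite{DQ}. If $E$ is $p$-special, then $\rho(V)>0$ if and only if $V(E)\neq\emptyset$.

Call $\tX$ \emph{balanced} if $\rho(X_E)=\rho(\tX_E)$ for all $p$-special $E\supseteq k$. In that case $\tX(E)\neq\emptyset$ implies $X(E)\neq\emptyset$ for such $E$. A ring in which $p$ is not invertible maps to a field of characteristic $p$. Hence each of (1) and (3) implies that $\tX$ is balanced.

\begin{lem}\label{lem:inherit}
If $\tX$ is balanced, so is every geometrically connected component of $\tX^\lambda$, for every cocharacter $\lambda$.
\end{lem}
\begin{proof}
Let $E$ be $p$-special. We first show that $\rho(X_E)\leq\rho(\tX_E)$ for every pseudo-homogeneous variety. Apply Lemma \ref{lem:fix} to a cocharacter defining a minimal parabolic of $G_E$, so that $J$ is anisotropic. A component $Z$ with a rational point is then $\Spec E$, and so is $\tZ$. Every other component has $\rho(Z)=0$. The inequality follows.

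Now take the given $\lambda$. Every component $Z$ of $X_E^\lambda$ satisfies $\rho(Z)\leq\rho(\tZ)$. This follows from the above if $Z$ is geometrically connected, and otherwise $\rho(Z)=0$. The two sums over all components are equal, so the terms are equal.
\end{proof}

\begin{lem}\label{lem:frob}
Let $k$ be $p$-special and $\tX$ balanced. If $G_{(1)}$ acts trivially on $\tX$, then $X(k)\neq\emptyset$.
\end{lem}
\begin{proof}
Put $k_n=k^{1/p^n}$. We know that $X(k_n)\neq\emptyset$ for large $n$. If $X(k_{n+1})\neq\emptyset$, then $X^{(p)}(k_n)\neq\emptyset$. As $\theta$ factors through $X^{(p)}$, we get $\tX(k_n)\neq\emptyset$, and so $X(k_n)\neq\emptyset$. Now descend to $n=0$.
\end{proof}

\begin{prop}\label{prop:key}
Let $k$ be $p$-special and $G$ absolutely simple. Suppose that $\tX$ is balanced, $\sigma=\emptyset\neq\tau$, and $X(k)\neq\emptyset$. Then $G$ is quasi-split.
\end{prop}
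\begin{proof}
Suppose not. Then $G$ is isotropic and non-split, so it is not of type $G_2$. By \eqref{eq:dich}, $N$ acts trivially on $\tX$. Choose $\lambda$ with $P(\lambda)$ minimal. Then $J\neq1$ is the anisotropic kernel; let $\Delta_0$ be its diagram.

Let $Z$ be a geometrically connected component of $X^\lambda$ of positive dimension. Then $Z(k)=\emptyset$. Lemmas \ref{lem:inherit} and \ref{lem:frob} show that
\begin{equation}\label{eq:contra}
\tZ(k)=\emptyset,\quad\text{and $J_{(1)}$ acts non-trivially on $\tZ$.}
\end{equation}
We will find a component that contradicts this.

Take a maximal $k$-torus $T$ containing $\lambda$, and $B$ over $k_s$ with $T\subseteq B\subseteq P(\lambda)$. Let $W$ and $W_J$ be the Weyl groups of $G$ and $J$. Put $\omega=\sum_{\alpha_i\in\tau}\varpi_i$. The $T$-fixed points of $X_{k_s}$ correspond to the weights $\mu\in W\omega$, and the components of $X^\lambda_{k_s}$ correspond to the $W_J$-orbits of these weights. The Galois action on weights differs from the $*$-action by elements of $W_J$. So the component $Z_\mu$ is defined over $k$ if $\mu$ is $*$-invariant. It has positive dimension if $\langle\mu,\alpha^\vee\rangle\neq0$ for some $\alpha\in\Delta_0$.

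\emph{Claim: some $\mu$ has both properties.} Let $W^*\subseteq W$ be the centralizer of the $*$-action, and let $\mathcal V$ be the real span of $W^*\omega$. Let $\Delta'$ be the set of simple roots whose coroots do not vanish on $\mathcal V$. It is $*$-stable and contains $\tau$.

Take a $*$-orbit $O\subseteq\Delta'$. Let $w_O\in W^*$ be the longest element of the group generated by the reflections in $O$. Choose $v\in\mathcal V$ on which the coroots of $O$ take a common value $c\neq0$. On $w_Ov$ they take the value $-c$. So $v-w_Ov$ is a non-zero invariant combination of the roots in $O$, and therefore $\sum_{\beta\in O}\beta\in\mathcal V$. Hence every neighbour of $O$ lies in $\Delta'$. As $\Delta$ is connected, $\Delta'=\Delta$, which proves the claim.

If $N=G_{(1)}$, then $Z_\mu$ contradicts \eqref{eq:contra}. Otherwise $p=2$, the type is $B_n$, $F_4$ or $C_n$, and the short root spaces lie in the Lie algebra of every stabilizer. In types $B_n$ and $F_4$, Fact \ref{fact:tits}(b) and Lemma \ref{lem:points}(b) give $\tZ_\mu(k)\neq\emptyset$. This again contradicts \eqref{eq:contra}.

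In type $C_n$ the $*$-action is trivial, and we choose $\mu$ explicitly. By Fact \ref{fact:tits}(b), $\alpha_1\in\Delta_0$, while $\tau\cap\Delta_0=\emptyset$. So in standard coordinates $\omega=(c_1,\dots,c_n)$ with $c_1=c_2>0$. Take $\mu=(-c_1,c_2,\dots,c_n)$. The only root of $\Delta_0$ that is not orthogonal to $\mu$ is $\alpha_1$. Hence the only factor of $J$ acting non-trivially on $\tZ_\mu$ is the one with simple roots $\alpha_1,\dots,\alpha_{d-1}$. All its roots are short. So $J_{(1)}$ acts trivially on $\tZ_\mu$, contradicting \eqref{eq:contra}.
\end{proof}

\noindent\emph{Proof that (1) and (3) each imply (4).}
We know that $\tX$ is balanced. Let $E$ be $p$-special with $\tX(E)\neq\emptyset$. Then $X$ has an $E$-point. Apply Lemma \ref{lem:fibre} to its image in $Y$. Then $F(E)\neq\emptyset$, and $\tF$ is balanced by Lemmas \ref{lem:fix}(c) and \ref{lem:inherit}.

Over $L_j$ we have $H=H_j\times H'$, and accordingly $\tF=\tF_j\times\tF'$ and $F=F_j\times F'$. Let $P'\subseteq H'$ be the stabilizer of a rational point of $F'$. The closed orbit of $H_j\times P'$ in $\tF$ is a copy of $\tF_j$. So $\tF_j$ is balanced, by the same two lemmas. By Proposition \ref{prop:key}, every $H_j$ is quasi-split. Therefore $X_\delta(E)\neq\emptyset$. \qed

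\section{Sufficiency of the Criterion}\label{sec:suf}
Let $X_0$ be the flag variety of type $\tau$ for the quasi-split inner form of $G$.

\begin{lem}\label{lem:qs}
If $X_\Delta$ is $p$-isotropic, then $\M(\tX)\simeq\M(X_0)$ in $Chow(k,\F_p)$.
\end{lem}
\begin{proof}
Over $k_s$, the $B$-orbits of $\tX$ are the cells of a regular dominant cocharacter. Their closures give a basis of the Chow group. The group $G(k_s)$ acts trivially on Chow groups, so this basis is independent of $B$ and is permuted by the Galois group. The resulting graded Galois set is the same for $\tX$ and $X$, by means of $\theta$. It is unchanged by inner twisting. We obtain a Galois-invariant isomorphism $\phi:\M(X_0)_{k_s}\to\M(\tX)_{k_s}$.

Choose $L/k$ of degree prime to $p$, hence separable, with $G_L$ quasi-split. Then $G_L$ has a cocharacter with $J=1$. By Lemma \ref{lem:fix}, both motives are sums over $L$ of shifted motives of finite \'etale schemes. Invariant morphisms between such motives descend, so $\phi$ and $\phi^{-1}$ are defined over $L$. Taking corestrictions and dividing by $[L:k]$ shows that they come from morphisms over $k$. Now apply Corollary \ref{cor:iso}.
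\end{proof}

\noindent\emph{Proof that (4) implies (2) and (3).}
We first take $\Lambda=\F_p$. Let $F$ and $\tF$ be the fibres over the generic point of $Y$, with group $H$ over $E=k(Y)$. Let $F_0$ be the analogue of $X_0$ for $F$. By (4) and Lemma \ref{lem:fibre}(b), the Borel variety of $H$ is $p$-isotropic over $E(\tF)$, and hence over $E(F)$. Apply Lemmas \ref{lem:qs} and \ref{lem:generic} to the two projections of $F\times\tF$. This gives
\[\M(F)\otimes\M(F_0)\simeq\M(F\times\tF)\simeq\M(\tF)\otimes\M(F_0).\]
Here $\M(F_0)=\F_p\oplus C$, where $C$ is geometrically a sum of motives $\F_p\{i\}$ with $i>0$.

Remove the common indecomposable summands from $\M(F)$ and $\M(\tF)$, leaving $M_1$ and $M_2$. By Krull--Schmidt,
\[M_1\oplus(M_1\otimes C)\simeq M_2\oplus(M_2\otimes C).\]
Suppose $M_1\oplus M_2\neq0$. By Rost nilpotence it is geometrically non-zero. Let $i$ be the least integer such that $\F_p\{i\}$ occurs in it geometrically. By symmetry we may assume that it occurs in an indecomposable summand $U$ of $M_1$. Then $U$ is not a summand of $M_2\otimes C$, so it is a summand of $M_2$. This is a contradiction. Thus $\M(F)\simeq\M(\tF)$, and Lemma \ref{lem:generic} gives $\M(X)\simeq\M(\tX)$ in $Chow(k,\F_p)$.

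Lift this isomorphism and its inverse to integral correspondences $f$ and $g$. Taking determinants in bases of the Chow groups over $K$, put
\[\Phi(a,b)=\det(a\theta+bf)\,\det(a\theta^t+bg)\in\Z[a,b].\]
Then $\Phi(1,0)$ is a power of $p$, and $\Phi(0,1)$ is prime to $p$. By Corollary \ref{cor:iso}, the motives are isomorphic over any ring $\Lambda$ on which $\Phi$ takes a unit value.

If $\Lambda$ is semilocal, choose $(a,b)$ congruent to $(0,1)$ modulo the maximal ideals containing $p$, and to $(1,0)$ modulo the others. This proves (2).

By a theorem of Skolem and Dade \cite[Theorem 2]{Da}, a polynomial with coprime integer coefficients takes a unit value at some algebraic integers. So the motives are isomorphic over the ring of integers $\mathcal O$ of a number field, say of degree $n$. Applying the regular representation $\mathcal O\to \mathrm{Mat}_n(\Z)$ to the isomorphism and to its inverse proves (3). \qed

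\section{The Criterion in Terms of Tits Indices}\label{sec:tits}
We use the notation of Lemma \ref{lem:fibre}. Recall from \cite[\S\S26--27]{KMRT} that a simply connected group of type $C_n$ has the form $Sp(A,\iota)$, and that it is split if and only if $A$ is. The Tits algebra of $\varpi_i$ is Brauer equivalent to $A^{\otimes i}$.

\medskip\noindent\emph{Proof that (5) implies (4).}
Let $E$ be $p$-special, and let $y\in Y(E)$ be the image of a point of $\tX(E)$. We must show that $X_{\sigma\cup\epsilon}(E)\neq\emptyset$. It suffices to show that each $H_j$ whose diagram meets $\epsilon$ is split.

Such a group is $Sp(A,\iota)$, of type $C_n$ with $n$ odd. For $\tF_j$, the subgroup $Q^{\alpha_n}$ contains $N$ and meets $U_{-\alpha_n}$ trivially. Fact \ref{fact:class}(b), applied to $H_j/N$, gives $Q^{\alpha_n}=NP^{\alpha_n}$. Since $\tF_j$ has a rational point, the last vertex is circled for the group $H_j/N$ of type $B_n$. So $H_j/N$ is split. Its spin representation pulls back to an absolutely irreducible representation of $H_j$ over $L_j$ with highest weight $\varpi_n$. Hence $A^{\otimes n}$ is split. As $n$ is odd, so is $A$. \qed

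\medskip\noindent\emph{Proof that (4) implies (5).}
Let $E$ be $p$-special, and let $y\in Y(E)$ be the image of a point of $X_{\sigma\cup\epsilon}(E)$. The $H_j$ that meet $\epsilon$ have an odd vertex circled, so they are split by Fact \ref{fact:tits}(b). Suppose that $H$ is not quasi-split. We will enlarge $E$, keeping it $p$-special, so that $H$ is still not quasi-split and $\tF(E)\neq\emptyset$. This contradicts (4).

First replace $E$ by the last field $E^{1/p^n}$ over which $H$ is not quasi-split. Now every $H_j^{(p)}$ is quasi-split. By \eqref{eq:dich} and Lemma \ref{lem:points}, $\tF_j$ has a rational point, except perhaps in type $G_2$ with $p=3$ and in type $C_n$ with $n\geq3$ and $p=2$. A group of type $G_2$ splits over an extension of degree at most $2$, so it is split over a $3$-special field. Hence we are done unless $p=2$ and some $H_j=Sp(A_j,\iota_j)$ are non-split of type $C_n$ with $n\geq3$.

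For each such $j$, let $V_j$ be the flag variety of $H_j$ whose type is the set of even vertices. Put $V=\prod R_{L_j/E}V_j$. The kernel of $\Br(L_j)\to\Br(L_j(V))$ consists of the Tits algebras of the invariant weights in the geometric Picard group of $V$ \cite{MT}. These weights lie in the root lattice, so the kernel is zero. Replace $E$ by a $2$-special closure of $E(V)$. The $A_j$ remain non-split, and each such $H_j$ now has a parabolic $P(\lambda)$ whose type is the set of even vertices.

Let $\tZ\subseteq\tF_j$ be the closed orbit of $P(\lambda)$. The simple roots of the group $J$ acting on it are the odd vertices. For each of them, the Lie algebra of the stabilizer contains the negative root space. For short roots this holds because $N$ acts trivially. For $\alpha_n$ with $n$ odd it holds because $\alpha_n\notin\epsilon$. As $J$ has type $A_1\times\dots\times A_1$, it follows that $J_{(1)}$ acts trivially on $\tZ$. The group $J^{(2)}$ is split, since $H_j^{(2)}$ is. By Lemma \ref{lem:points}(a), $\tZ$ has a rational point. So every $\tF_j$ has a rational point, and $\tF(E)\neq\emptyset$. \qed

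\section{Integral Coefficients}\label{sec:int}
In this section $\Lambda=\Z$.

\subsection{Proof of Theorem \ref{thm:classical}}\label{sec:classical}
We include $D_3$ in case (a). The next lemma reduces torsors to a finite subgroup, in the spirit of \cite{CGR}.

\begin{lem}\label{lem:twist}
In cases (a) and (b), $\M(X^{(p)})\simeq\M(X)$ for every flag variety $X=X_\tau$.
\end{lem}
\begin{proof}
Let $\tau'$ be the type opposite to $\tau$. The variety of pairs of opposite parabolics maps smoothly to $X_\tau$ and to $X_{\tau'}$, with affine spaces as fibres. Homotopy invariance gives isomorphisms $\CH^*(V\times X_\tau)\simeq\CH^*(V\times X_{\tau'})$, compatible with correspondences in $V$. So $\M(X_\tau)\simeq\M(X_{\tau'})$ by Yoneda's lemma. It remains to identify $X^{(p)}$ with $X_\tau$ or $X_{\tau'}$.

In case (b), $A^{(p)}$ is Brauer equivalent to $A^{\otimes p}$ \cite[Theorem 3.9]{KOS}. So it is isomorphic to $A$ or $A^{op}$, as required.

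In case (a), let $G_0$ be the adjoint group over $\F_p$ of a symplectic form or of the form $\sum x_i^2$, of the same type as $G$. It is split, except perhaps in type $D_n$ with $n$ odd. So its Frobenius endomorphism acts on $\Delta$ trivially or by opposition. We claim that $G^{ad}$ is the twist of $G_0$ by a torsor under a constant group $S\subseteq \mathrm{Aut}(G_0)(\F_p)$. Granting this, the Frobenius of $G_0$ commutes with $S$. It therefore induces an endomorphism of $G^{ad}$ whose kernel is the Frobenius kernel. This identifies $X^{(p)}$ with $X_\tau$ or $X_{\tau'}$.

In type $B_n$ the claim is the diagonalization of quadratic forms. In types $C_n$ and $D_n$, let $V_0$ be the symplectic plane or the plane $x^2+y^2$, and let $C$ be its isometry group. Let $D\subseteq C(\F_p)$ be a quaternion group of order $8$ in the first case, and the group of signed permutation matrices in the second.

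The group $G$ comes from a torsor under $PGSp(V_0^{\oplus n})$ or $PGO(V_0^{\oplus n})$. The subgroup $\mathcal H=(C\wr S_n)/\{\pm1\}$ contains the normalizer of a maximal torus. Since $G$ has a maximal $k$-torus, the torsor reduces to $\mathcal H$. Put $S=(D\wr S_n)/\{\pm1\}$, so that $\mathcal H/S=(C/D)^n$.

The group $D/\{\pm1\}$ is the stabilizer in $PGL(V_0)=SO(\mathfrak{sl}(V_0))$ of an ordered triple of orthogonal anisotropic lines. So $C/D$ is the variety of all such triples in the symplectic case. In the orthogonal case it is the variety of those whose first line is $\mathfrak{so}(V_0)$. A twist of $\mathcal H/S$ is thus the Weil restriction, from an \'etale algebra of degree $n$, of the analogous variety for a ternary quadratic space. It has a rational point, by diagonalization. Hence the torsor reduces to $S$.
\end{proof}

We now induct on $\dim X$ and, for fixed dimension, on $\deg\theta$. We may assume $\dim X>0$.

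Suppose $\sigma\neq\emptyset$, and apply Lemma \ref{lem:fibre} to the generic point of $Y$. In case (b), each $H_j$ is $SL_1(A')$ with $A'$ Brauer equivalent to $A_{k(Y)}$. In case (a), each $H_j$ is again as in (a), or is $SL_1(A')$ with $A'$ of exponent at most $2$. So $\M(F_j)\simeq\M(\tF_j)$ by induction. Weil restriction gives $\M(F)\simeq\M(\tF)$, and Lemma \ref{lem:generic} concludes.

Suppose $\sigma=\emptyset$. By \eqref{eq:dich}, $N=G_{(1)}$ acts trivially. So $\tX$ is pseudo-homogeneous for $G^{(p)}$, with corresponding flag variety $X^{(p)}$ and smaller degree. Induction and Lemma \ref{lem:twist} give $\M(\tX)\simeq\M(X^{(p)})\simeq\M(X)$.

For the necessity we argue as in \cite[Remark 1.7]{Sr}. Take $\tX=SB(A)^{(p)}=SB(A^{(p)})$. By \cite[Criterion 7.1]{Ka1}, an integral isomorphism forces $A^{(p)}\simeq A$ or $A^{(p)}\simeq A^{op}$. This is the stated congruence. \qed

\subsection{Proof of Theorem \ref{thm:det}}\label{sec:det}
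If $\psi:\M(\tX)\to\M(X)$ is an isomorphism, take $u=\psi\theta$.

Conversely, let $u$ be given. By the proof of Corollary \ref{cor:fields}, $m$ is prime to $p$. So $u^s\equiv1\pmod m$ over $K$ for some $s\geq1$. On each $\CH_i$, the map $\theta u^{s-1}$ has determinant $\pm1$ modulo $m$. Since $SL_b(\Z)\to SL_b(\Z/m)$ is surjective for every $b$, this map is congruent modulo $m$ to an isomorphism $\phi:\M(X_K)\to\M(\tX_K)$. Moreover $\phi^{-1}\equiv c\,u\theta^t$, where $c\deg\theta\equiv1\pmod m$.

As $G$ is inner, the Galois group acts trivially on the Chow groups over $K$. Corestriction from splitting fields then shows that $m$ times any morphism over $K$ comes from $k$. Hence $\phi$ and $\phi^{-1}$ come from $k$, and Corollary \ref{cor:iso} applies.

If $p\equiv\pm1\pmod m$, take $u=1$. In types $G_2$ and $F_4$ the integer $m$ divides $6$, so this congruence is automatic. \qed

\end{document}
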